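\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\LX}{{}^L\!X}
\newcommand{\LH}{{}^L\!H}
\newcommand{\LM}{{}^L\!M}
\newcommand{\LL}{{}^L\!L}

\title{A Short Proof of Langlands Interpolation in Rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouayad's algebra $U_{h,h'}(\slt,g)$ is a deformation of $U_h(\slt)$. At a root of unity it has $U_{gh'}(\slt)$ as a subquotient, and its representations contain their Langlands duals. We derive both facts from one product formula, obtained by pairing two strings of quantum numbers in opposite orders. No structure theory of quantum groups is used, and the highest weight need not be divisible by $g$. For $g\neq2$ the original description of the subquotient has to be amended; we show why, and prove the amended statement.
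\end{abstract}

\section{Introduction}

Transposing the Cartan matrix of a symmetrizable Kac--Moody algebra $\mathfrak g$ gives its Langlands dual ${}^L\mathfrak g$. If one keeps, in an integrable highest weight $\mathfrak g$-module, only the weights of a suitable sublattice, what remains is the character of a ${}^L\mathfrak g$-module. Littelmann \cite{L} and McGerty \cite{M} proved this with quantum groups at roots of unity. Frenkel and Hernandez \cite{FH} conjectured that the two modules come from a single module over an algebra with two parameters, and built the rank 1 examples needed in finite type.

Bouayad \cite{B1} defined a formal version $U_{h,h'}(\slt,g)$ of these examples for every integer $g\geq1$. With $Q=e^h$ and $\eps=e^{i\pi/g}$, his main results \cite[\S6]{B1} are the two interpolations
\[
\begin{array}{ccccc}
U_h(\slt)&\xleftarrow{\ h'\to0\ }&U_{h,h'}(\slt,g)&\xrightarrow{\ Q\to\eps\ }&U_{gh'}(\slt),\\[4pt]
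L^h(n)&\xleftarrow{\ h'\to0\ }&L^{h,h'}(n,g)&\xrightarrow{\ Q\to\eps\ }&\LL^{h'}(n,g),
\end{array}
\]
where the arrows on the right include passing to a subquotient. The second line is the Frenkel--Hernandez conjecture in rank 1. The thesis \cite{B2} contains \cite{B1} as its third part and develops a general theory of interpolation through colourings; see also \cite{B3}.

The proof in \cite{B1} uses PBW bases of the deformed algebras to construct Verma modules. A technical commutator lemma then produces the dual action, which is afterwards checked to have no poles and identified. Finally, a separation theorem for representations of $U_{gh'}(\slt)$ is quoted. We shorten this as follows.

\begin{itemize}
\item The element $(X^+)^g(X^-)^g$ is a product of two strings of $g$ quantum numbers. We pair the first string with the \emph{reverse} of the second. At $Q=\eps$, every pair but one is then a constant (Lemma \ref{pairing}).
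\item The remaining pair is exactly a coefficient of a Verma module of $U_{gh'}(\slt)$. The dual action, its regularity and its decomposition are thus read off together, with no commutator computation, no distinction of parity and no hypothesis on $n$.
\item The same formula gives the relations of the dual algebra. Injectivity is checked on a leading term.
\end{itemize}

Several ingredients are borrowed. That only one of $g$ consecutive quantum numbers depends on $h'$ at $Q=\eps$ is the design of \cite{FH,B1}. The rescaling in Proposition \ref{defo} is that of \cite[\S4.1]{B1}, which extends \cite[Prop.~6.4.6]{CP}. Testing injectivity on representations is also done in \cite{B1}, and the leading term argument is classical (see \cite[\S2]{B3}). All of these are proved below.

The statement about the subquotient needs care. As printed in the arXiv text of \cite{B1}, to which our references point, it holds for $g=2$ and fails for every other $g$. We make three amendments.
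\begin{itemize}
\item[(a)] For $g\geq3$, one passes to a subalgebra before taking the quotient.
\item[(b)] For odd $g$, the generator $\LX^+$ is multiplied by the sign $-Q^H$.
\item[(c)] For odd $g\geq3$, the sign of $Q^{\sqrt C}+Q^{-\sqrt C}$ is tied to that of $Q^H$.
\end{itemize}
Conditions (a) and (c) have counterparts in the treatment of $g=3$ in \cite{FH}. Remark \ref{necessity} shows that none of the three can be dropped. Apart from the sign (b) in the action, the statements of \cite{B1} about representations are unaffected.

Section 2 recalls the definitions, Section 3 proves the deformation property and the product formula, and Section 4 writes down the modules. The two interpolations are Theorems \ref{reps} and \ref{main} in Section 5.

\section*{Conventions}

We fix $g\geq1$ and put $Q=e^h$, $T=e^{h'}$, $\eps=e^{i\pi/g}$,
\[
[x]_t=\frac{t^x-t^{-x}}{t-t^{-1}},\qquad c(u)=u+u^{-1}.
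\]
We use two elementary identities, of which the first implies the second:
\begin{align}
(u-u^{-1})(v-v^{-1})&=c(uv)-c(u/v),\label{prod}\\
[x+1]_t[y+1]_t-[x]_t[y]_t&=[x+y+1]_t.\label{three}
\end{align}
Presentations over power series rings are topological: one divides by the closed ideal of relations, so the algebra is complete and separated.

For $t=1,Q,T^g$, the relations $[H,X^\pm]=\pm2X^\pm$ and $[X^+,X^-]=[H]_t$ define respectively $U(\slt)$ over $\CC$, $U_h(\slt)$ over $\CC[[h]]$ and $U_{gh'}(\slt)$ over $\CC[[h']]$. Here $[x]_1=x$. Their Verma modules $M(n)$, $M^h(n)$, $M^{gh'}(n)$ have (topological) bases $(m_j)_{j\geq0}$ with
\begin{equation}\label{verma}
Hm_j=(n-2j)m_j,\quad X^-m_j=m_{j+1},\quad X^+m_0=0,\quad X^+m_{j+1}=[n-j]_t[j+1]_t\,m_j .
\end{equation}
For $n\geq-1$, setting $m_j=0$ for $j>n$ gives $L(n)$, $L^h(n)$, $L^{gh'}(n)$. These are zero for $n=-1$.

\section{Definition of the Interpolating Quantum Groups}

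Let
\[
P(u)=\frac1{2g}\sum_{k=0}^{g-1}c(u^{2k}),\qquad
\langle x\rangle=[x]_{QT^{P(Q^x)}}\ \in\ \CC[x][[h,h']].
\]
Then $P(u)$ is a polynomial in $c(u^2)$, and $P(\eps^k)$ is $1$ if $g\mid k$ and $0$ otherwise. We have $\langle x\rangle=\sinh(x\theta)/\sinh\theta$, where $\theta=h+h'P(Q^x)$ is even in $x$. Hence $\langle x\rangle$ is odd in $x$, and it is $x$ times a series congruent to $1$ modulo $(h,h')$.

Take commuting variables $H,s$ and put
\[
C=s^2,\qquad a=\frac{H-1+s}2,\qquad b=\frac{H-1-s}2,\qquad \Pi(H)=-\langle a\rangle\langle b\rangle .
\]
The involution $s\mapsto-s$ exchanges $a$ and $b$, so $\Pi(H)$ lies in $D=\CC[H,C][[h,h']]$. In the notation of \cite{B1}, $a=H_1^+$ and $b=-H_{-1}^+$.

\begin{definition}[\cite{B1}]
The $\CC[[h,h']]$-algebra $U=U_{h,h'}(\slt,g)$ has generators $X^\pm,H,C$ and relations
\[
C\text{ is central},\qquad [H,X^\pm]=\pm2X^\pm,\qquad X^+X^-=\Pi(H),\qquad X^-X^+=\Pi(H+2).
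\]
\end{definition}

To specialize $Q$, put $K=Q^H$, $Z=Q^s$, $\Omega=c(Z)$ and
\[
\mathcal A=\CC[Q^{\pm1}]\ \subset\ S=\mathcal A[K^{\pm1},\Omega,H,C]\ \subset\ R=\mathcal A[K^{\pm1},Z^{\pm1},H,s].
\]
The monomials $Q^iK^jZ^k$ are eigenvectors of $\partial/\partial h$ with distinct eigenvalues in $\CC[H,s]$. So $Q,K,Z,H,s$ are algebraically independent and can be specialized freely.

Let $U_{\mathcal A}$ be the $h'$-adic closure in $U$ of the subalgebra generated by $S[[h']]$ and $X^\pm$. Define $V\subset U_{\mathcal A}$ in the same way with $(X^\pm)^{g'}$ in place of $X^\pm$, where $g'=g/2$ for even $g$ and $g'=g$ for odd $g$. This is amendment (a); note that $V=U_{\mathcal A}$ for $g\leq2$. Let $J\subset S$ be the ideal of the three relations of \cite{B1},
\begin{equation}\label{J}
Q=\eps,\qquad K^2=1,\qquad \Omega^2=c(\eps)^2,
\end{equation}
together with $\Omega=c(\eps)K$ if $g\geq3$ is odd, which is amendment (c).

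\begin{definition}
Let $B=\big(V/\overline{VJV}\big)[1/h']$, where the bar denotes $h'$-adic closure. The dual generators are
\[
\LH=\frac Hg,\qquad \LX^-=(X^-)^g,\qquad \LX^+=\kappa\,(X^+)^g,\qquad
\kappa=\frac{(-K)^g\,(\eps T-\eps^{-1}T^{-1})^2}{(T^g-T^{-g})^2\prod_{k=1}^{g-1}[k]_\eps^2}.
\]
\end{definition}

The factor $(-K)^g$ is amendment (b). Since $\kappa$ may have a pole at $h'=0$, we spell out what the algebra \emph{topologically generated} by these elements means. It is the $h'$-adic completion $\langle\LX^\pm,\LH\rangle$ of the subalgebra $A\subset B$ generated by $\LX^\pm$ and $\CC[H][[h']]$. We will see that $A$ embeds in this completion.

\section{Properties of the Interpolating Quantum Groups}

\subsection{Double deformations}

\begin{proposition}\label{defo}
There is an isomorphism $U\simeq U(\slt)[[h,h']]$ which fixes $H$ and $X^-$, multiplies $X^+$ on the left by a unit, and sends $C$ to the Casimir element. Moreover, identifying the generators $X^\pm,H$ gives $U_h(\slt)\simeq U/h'U$.
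\end{proposition}

\begin{proof}
Write $\Pi(H)=-ab\,\rho(H)$, with $\rho\in D$ congruent to $1$ modulo $(h,h')$. The first two relations of $U$ imply
\begin{equation}\label{shift}
X^\pm f(H)=f(H\mp2)X^\pm\qquad(f\in D).
\end{equation}
So the invertible change of generator $X^+=\rho(H)Y$ turns the relations involving $X^+$ into
\[
[C,Y]=0,\qquad [H,Y]=2Y,\qquad 4YX^-=C-(H-1)^2,\qquad 4X^-Y=C-(H+1)^2 .
\]
The last two say that $[Y,X^-]=H$ and that $C$ is the Casimir element $(H-1)^2+4YX^-$. This proves the first assertion.

Modulo $h'$ we have $\langle x\rangle=[x]_Q$, so $[X^+,X^-]=[H]_Q$ by \eqref{three}. We obtain a homomorphism $U_h(\slt)\to U/h'U\simeq U(\slt)[[h]]$ which is the identity modulo $h$. Both sides are complete and separated, and the target is torsion-free. Hence the homomorphism is bijective.
\end{proof}

\subsection{Interpolation}

As in any generalized Weyl algebra \cite{Bav}, induction using \eqref{shift} gives
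\begin{equation}\label{G}
(X^+)^g(X^-)^g=G(H),\qquad (X^-)^g(X^+)^g=G(H+2g),\qquad G(H)=\prod_{k=0}^{g-1}\Pi(H-2k).
\end{equation}
Pair the factors in opposite orders: $G(H)=(-1)^g\prod_{k=0}^{g-1}\langle x_k\rangle\langle y_k\rangle$, with $x_k=a-k$ and $y_k=b-(g-1-k)$. The point is that the sum of the arguments no longer depends on $k$:
\[
x_k+y_k=H-g,\qquad x_k-y_k=s+g-1-2k .
\]
For $(x,y)=(x_k,y_k)$, put $\lambda=P(Q^x)$ and $\mu=P(Q^y)$. By \eqref{prod},
\begin{equation}\label{pair}
\langle x\rangle\langle y\rangle=
\frac{c\big(Q^{x+y}T^{\lambda x+\mu y}\big)-c\big(Q^{x-y}T^{\lambda x-\mu y}\big)}
{(QT^\lambda-Q^{-1}T^{-\lambda})(QT^\mu-Q^{-1}T^{-\mu})}.
\end{equation}
Let $\delta$ be the product of these $g$ denominators, and let $\nu$ be $(-1)^g$ times the product of the numerators, so that $\delta\,G(H)=\nu$. Both $\delta$ and $\nu$ lie in $R[[h']]$, because $Q^{x\pm y}$, $Q^{2x}$ and $Q^{2y}$ are Laurent monomials in $Q,K,Z$.

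\begin{lemma}\label{pairing}
Map $R$ to a commutative $\CC$-algebra $\Lambda$ in which
\[
Q=\eps,\qquad K^2=1,\qquad Z=K\eps^{2r+1}\zeta,
\]
where $0\leq r<g$ is an integer and $\zeta=1$. If $g=2$, we allow any unit $\zeta$ with $c(\zeta)=2$. Then $\delta$ becomes a nonzero element of $\CC[[h']]$, and in $\Lambda((h'))$
\begin{equation}\label{key}
\frac{\kappa\,\nu}{\delta}=\frac{c\big(\zeta T^{s+g-1-2r}\big)-c\big(T^{H-g}\big)}{(T^g-T^{-g})^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_k=\zeta\eps^{2(r-k)}$. Then $c(\omega_k)=c(\eps^{2(r-k)})$; for $g=2$ this uses $\eps^2=-1$. In $\Lambda$,
\[
Q^{x_k+y_k}=-K,\qquad Q^{x_k-y_k}=-K\omega_k,\qquad Q^{2x_k}=Q^{-2y_k}=\omega_k .
\]
So $\lambda=\mu=P(\eps^{r-k})$, which is $1$ for $k=r$ and $0$ otherwise. The fraction \eqref{pair} becomes
\[
K\,\frac{c(\omega_k)-2}{(\eps-\eps^{-1})^2}=K\,[r-k]_\eps^2\quad(k\neq r),\qquad
K\,\frac{c(\zeta T^{s+g-1-2r})-c(T^{H-g})}{(\eps T-\eps^{-1}T^{-1})^2}\quad(k=r).
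\]
Multiply these together, noting that $[k]_\eps^2$ has period $g$ in $k$.
\end{proof}

\section{Representations of the Interpolating Quantum Groups}

By Proposition \ref{defo}, $U$ acts on
\[
M^{h,h'}(n,g)=M(n)[[h,h']]\quad(n\in\ZZ),\qquad L^{h,h'}(n,g)=L(n)[[h,h']]\quad(n\geq0).
\]
The ring $D$ acts on $m_j$ by evaluation at $H=n-2j$, $s=n+1$. We have $X^-m_j=m_{j+1}$, $X^+m_0=0$ and
\begin{equation}\label{action}
X^+m_{j+1}=\Pi(H)\,m_j=\langle n-j\rangle\langle j+1\rangle\,m_j .
\end{equation}
These are the modules of \cite[\S5]{B1}.

For an integer $i$, the number $\langle i\rangle$ is a Laurent polynomial in $QT^{P(Q^i)}$, so it lies in $\mathcal A[[h']]$. Thus $U_{\mathcal A}$ preserves the $h'$-adically closed subspace $(\bigoplus_j\mathcal A\,m_j)[[h']]$. Setting $Q=\eps$ in each coefficient gives $U_{\mathcal A}$-modules $M^{\eps,h'}(n,g)$ and $L^{\eps,h'}(n,g)$, of the form $(\bigoplus_j\CC m_j)[[h']]$. They are weight modules, with $m_j$ of weight $n-2j$. The action is continuous, since $U_{\mathcal A}\cap h'^NU$ acts by zero modulo $h'^N$.

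Let $\LM^{h'}(n,g)$ and $\LL^{h'}(n,g)$ be the closed spans of the $m_j$ whose weight is divisible by $g$. They are stable under $V$, because $g\mid 2g'$.

\section{Langlands Duality in Rank 1}

\begin{theorem}\label{reps}
Let $n\in\ZZ$, with $n\geq0$ in the statements about $L$.
\begin{itemize}
\item[1)] Modulo $h'$, the modules $M^{h,h'}(n,g)$ and $L^{h,h'}(n,g)$ are $M^h(n)$ and $L^h(n)$.
\item[2)] The operators $\LX^\pm,\LH$ preserve $\LM^{h'}(n,g)$ and $\LL^{h'}(n,g)$ and make them representations of $U_{gh'}(\slt)$. We have
\[
\LM^{h'}(n,g)\simeq\bigoplus_r M^{gh'}\Big(\frac{n-2r}g\Big),\qquad
\LL^{h'}(n,g)\simeq\bigoplus_r L^{gh'}\Big(\frac{n-2r}g\Big),
\]
where $r$ runs over the integers with $0\leq r<g$ and $g\mid n-2r$.
\item[3)] The character of $\LL^{h'}(n,g)$ is obtained from that of $L^h(n)$ by keeping the weights divisible by $g$ and dividing them by $g$.
\end{itemize}
\end{theorem}

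When $g\mid n$, the values of $r$ are $0$ and, for even $g$, also $g/2$. They give the highest weights $n/g$ and $n/g-1$ of \cite[\S6]{B1}.

\begin{proof}
Point 1) is \eqref{action} at $h'=0$, and 3) follows from $\LH=H/g$.

For 2), fix $r$ and put $l=(n-2r)/g$ and $v_k=m_{r+gk}$. As $r$ and $k\geq0$ vary, these vectors form the basis of $\LM^{h'}(n,g)$. Clearly $\LH v_k=(l-2k)v_k$ and $\LX^-v_k=v_{k+1}$, and $\LX^+v_0=0$ because $r<g$. On $v_k$ we have
\[
K=(-1)^l,\qquad Z=\eps^{n+1}=K\eps^{2r+1},\qquad s+g-1-2r=g(l+1).
\]
So Lemma \ref{pairing} with $\Lambda=\CC$, followed by \eqref{prod}, gives
\[
\LX^+v_{k+1}=\kappa\,G(H)\,v_k=\frac{c(T^{g(l+1)})-c(T^{g(l-2k-1)})}{(T^g-T^{-g})^2}\,v_k=[l-k]_{T^g}[k+1]_{T^g}\,v_k .
\]
These are the formulas \eqref{verma} for $M^{gh'}(l)$. Finally, $r+gk>n$ if and only if $k>l$, which gives the statement for $L$.
\end{proof}

\begin{theorem}\label{main}
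\leavevmode
\begin{itemize}
\item[1)] $U_{h,h'}(\slt,g)$ is a trivial formal deformation of $U_h(\slt)$ along $h'$. At $h'=0$ the generators $X^\pm,H$ of the two algebras correspond.
\item[2)] The assignment $X^\pm\mapsto\LX^\pm$, $H\mapsto\LH$ defines an isomorphism $U_{gh'}(\slt)\simeq\langle\LX^\pm,\LH\rangle$.
\end{itemize}
\end{theorem}

\begin{proof}
Point 1) is Proposition \ref{defo}. We prove 2).

\smallskip
\emph{Relations.} Clearly $[\LH,\LX^\pm]=\pm2\,\LX^\pm$, and $\kappa$ commutes with $(X^\pm)^g$ in $B$ since $\eps^{2g}=1$. We must show that $[\LX^+,\LX^-]=[\LH]_{T^g}$. If $g=1$, then $P=1$ and \eqref{three} gives
\[
(QT-Q^{-1}T^{-1})[X^+,X^-]=KT^H-K^{-1}T^{-H}.
\]
In $B$ we have $Q=-1$ and $\kappa=-K$, so this is the desired relation.

Let $g\geq2$. We would like to subtract from \eqref{key} its translate by $H\mapsto H+2g$. Since $s$ and $Z$ are not elements of $B$, we first eliminate them. The ring $R$ has the $S$-basis $1$, $s$, $Z-Z^{-1}$, $\Xi=s(Z-Z^{-1})$. The series $\delta$ and $\nu$ are invariant under $(s,Z)\mapsto(-s,Z^{-1})$, which exchanges $a$ and $b$, and the coefficients of $\delta$ involve only $Q,K,Z$. Therefore
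\[
\nu=\alpha+\beta\,\Xi,\qquad \alpha,\beta,\delta\in S[[h']].
\]
Let a star denote the substitution $H\mapsto H+2g$, $K\mapsto Q^{2g}K$. It preserves $S$, fixes $\Xi$, and fixes $K$ modulo $J$. By \eqref{G}, the following identity holds in $V$, both sides being $\beta\beta^*\Xi$:
\begin{equation}\label{elim}
\beta^*\big(\delta\,(X^+)^g(X^-)^g-\alpha\big)=\beta\,\big(\delta^*(X^-)^g(X^+)^g-\alpha^*\big).
\end{equation}

We read off these coefficients modulo $J$ from Lemma \ref{pairing}. The ring $S/J$ is a product of one or two rings $S_0$, and in each of them $Z=K\eps^{2r+1}\zeta$ solves $c(Z)=\Omega$ for the following choices.
\begin{itemize}
\item For $g\geq3$, take $\zeta=1$. Take $r=0$ on the factor where $\Omega=c(\eps)K$. For even $g$ there is a second factor, where $\Omega=-c(\eps)K$; there take $r=g/2$.
\item For $g=2$, we have $\Omega^2=0$. Take $r=0$ and $\zeta=1+K\Omega/(2\eps)$.
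\end{itemize}
Apply the lemma to $\Lambda=S_0\oplus S_0s$, where $s^2=C$, and put $w=\zeta T^{g-1-2r}$. The even and odd parts in $s$ of \eqref{key} give, in $S_0((h'))$,
\[
\frac{\kappa\alpha}\delta=\frac{\frac12c(w)c(T^s)-c(T^{H-g})}{(T^g-T^{-g})^2},\qquad
\frac{\kappa\beta}\delta\,(Z-Z^{-1})=\frac{w-w^{-1}}{(T^g-T^{-g})^2}\cdot\frac{T^s-T^{-s}}{2s}.
\]
The second formula does not involve $H$, so $\beta^*=\beta$. Its right side is a unit, because $g-1-2r\neq0$, $\zeta-1$ is nilpotent, and $(T^s-T^{-s})/(2s)=h'+O(h'^3)$. So $\beta$ is a unit. Also $\delta^*=\delta$ is a unit, by the lemma.

Since $J$ is finitely generated, $(S/J)((h'))$ maps to $B$. We may therefore cancel $\beta$ in \eqref{elim}, and we find in $B$
\[
[\LX^+,\LX^-]=\frac{\kappa(\alpha-\alpha^*)}\delta=\frac{c(T^{H+g})-c(T^{H-g})}{(T^g-T^{-g})^2}=[\LH]_{T^g}.
\]

\emph{Bijectivity.} The relations give a homomorphism $U_{gh'}(\slt)\to\langle\LX^\pm,\LH\rangle$. It is onto modulo $h'$, hence onto.

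For $l\in\ZZ$, the ideal $J$ kills $\LM^{h'}(gl,g)$. Indeed $\Omega$ acts by $(-1)^lc(\eps)$, and $K$ acts on each basis vector by a sign, which is $(-1)^l$ if $g$ is odd. So by Theorem \ref{reps}, the algebra $A$ and its completion act on the summand $M^{gh'}(l)$, compatibly with $U_{gh'}(\slt)$.

It remains to check that a nonzero element $x$ of $U_{gh'}(\slt)$ acts nontrivially on some $M^{gh'}(l)$. Use the relations to write $x$ as a convergent sum $\sum(X^-)^jf_{jk}(H)(X^+)^k$, with $f_{jk}\in\CC[H][[h']]$. Let $h'^N$ be the largest power dividing all the $f_{jk}$, and let $\bar f_{jk}\in\CC[H]$ be the coefficient of $h'^N$. Choose $k$ minimal such that some $\bar f_{jk}\neq0$. Then
\[
x\,m_k\equiv h'^N\,k!\;l(l-1)\cdots(l-k+1)\sum_j\bar f_{jk}(l)\,m_j\pmod{h'^{N+1}},
\]
which is nonzero for large $l$. The same computation applies to nonzero elements of $A$, so $A$ embeds in its completion.
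\end{proof}

The following remark explains the amendments. It is not used in the proofs.

\begin{remark}\label{necessity}
(a) In \cite{B1} the relations \eqref{J} are imposed on all of $U_{\mathcal A}$. But $K^2X^\pm=Q^{\pm4}X^\pm K^2$, and $\eps^4\neq1$ for $g\geq3$. So $X^\pm=0$ in that quotient.

(b) Let $g$ be odd and omit the sign in $\kappa$. The commutator of the dual generators becomes $\gamma=-K[\LH]_{T^g}$. The two elements $\gamma\pm[\LH]_{T^g}$ have product zero. Neither is zero, as one sees on $m_0$ for $n=g$ and $n=2g$. However, $U_{gh'}(\slt)\simeq U(\slt)[[h']]$ is a domain.

(c) Let $g\geq3$ be odd and impose only \eqref{J} on $V$. Project $U\simeq U(\slt)[[h,h']]$ onto its weight zero part $D$. This sends $V$ into $R[(Q-Q^{-1})^{-1}][[h']]$, where we can set $Q=\eps$, $K=1$, $Z=-\eps$. The resulting continuous linear map $V\to\CC[H,s][[h']]$ kills the closed ideal generated by \eqref{J}, since those relations hold at this point and are central modulo $Q-\eps$.

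In the computation of Lemma \ref{pairing} we now have $\omega_k=-\eps^{-2k}$. Thus $\omega_k^g=-1$, and summing the geometric series in $P$ gives $\lambda=\mu=1/g$ for all $k$. By \eqref{pair}, $G(H)$ becomes a Laurent polynomial in $T^{H/g}$ with leading term $(\tau-\tau^{-1})^{-2g}T^{H-g}$, where $\tau=\eps T^{1/g}$. Comparing coefficients of $T^H$ in $[\LX^+,\LX^-]=[\LH]_{T^g}$ would force
\[
(\eps T-\eps^{-1}T^{-1})^2=(\tau-\tau^{-1})^{2g}\prod_{k=1}^{g-1}[k]_\eps^2 .
\]
At $h'=0$ this says $1=\prod_{k=1}^{g-1}(\eps^k-\eps^{-k})^2=g^2$, which is false.
\end{remark}

\section*{Directions for Research}

Theorem \ref{reps} holds for every $n$, whereas $J$ in general kills only some of the modules $\LM^{h'}(n,g)$. It would be interesting to find the weakest relation on $\Omega$ under which Theorem \ref{main} remains true. One may also ask whether the reversed pairing, applied to each simple root, is of use in higher rank.

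\end{document}
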